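\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title[A short proof of a Carleson type theorem]{A short proof of the Carleson type theorem for the Cantor group model of the scattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^2$ bound and the weak type Carleson estimate of Muscalu, Tao and Thiele for the $d$-adic scattering transform, with constants polynomial in $d$ (Theorem \ref{main}). Both follow from one induction on scales, without trees of tiles or a John--Nirenberg inequality. The transform converges almost everywhere once the phase of its diagonal entry is removed. We show that this normalization, which is absent from the original statement, is necessary (Proposition \ref{diverge}).
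\end{abstract}

\maketitle

\section{Introduction}

The scattering transform of a Dirac operator on the line agrees to first order with the Fourier transform of the potential, and one may ask which estimates of Fourier analysis survive the higher order terms. For potentials in $L^p$ with $p<2$, Christ and Kiselev \cite{ck} obtained maximal estimates of Hausdorff--Young type. At $p=2$ the question is about a nonlinear form of Carleson's theorem \cite{carleson}. For recent work on this endpoint see Poltoratski \cite{poltoratski} and Denisov \cite{denisov1,denisov2}.

Muscalu, Tao and Thiele \cite{mtt} proved such a theorem in a model where the characters of a Cantor group take the place of the exponentials. Their proof has two parts. The first constructs a \emph{swapping function} on $SU(1,1)$, by an analysis of several cases, and deduces a Plancherel inequality. Kova\v c \cite{kovac} later adapted this part to Hausdorff--Young inequalities. The second part follows the time-frequency proof of the linear theorem \cite{thiele}. It needs a Bessel inequality for disjoint tiles, a selection of trees, a John--Nirenberg inequality on each tree, and a summation over the sizes of the trees. We know of no other proof. In this article we use a swapping function which depends on the whole solution over an interval, and not just on its final value. The Plancherel argument then yields the maximal estimate as well, and the second part is not needed.

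We recall the model. Fix an integer $d\ge2$ and a primitive $d$-th root of unity $\gamma$. Write $k=\sum k_nd^n$ and $x=\sum x_nd^n$ for the base $d$ expansions of $k,x\in\R^+=[0,\infty)$, taking the terminating expansion when there are two, and put
$$w(k,x)=\gamma^{\sum_{n\in\Z}k_nx_{-1-n}}.$$
For $F\in L^2(\R^+)$ let $G$ be the solution of
\begin{equation}\label{ode}
\partial_xG(k,x)=\begin{pmatrix}0&F(x)w(k,x)\\ \overline{F(x)w(k,x)}&0\end{pmatrix}G(k,x),\qquad G(k,0)=\id .
\end{equation}
It takes values in $SU(1,1)$, that is,
$$G=\begin{pmatrix}a&b\\ \overline b&\overline a\end{pmatrix},\qquad |a|^2-|b|^2=1 .$$
We remove the phase of $a$ by setting
$$\widetilde G=\begin{pmatrix}|a|/a&0\\0&a/|a|\end{pmatrix}G .$$
Throughout, $C$ and $c$ denote positive absolute constants.

\begin{theorem}\label{main}
Let $d\ge 2$ and $F\in L^2(\R^+)$. For almost every $k\in\R^+$ the limit
\begin{equation}\label{limit}
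\lim_{x\to\infty}\widetilde G(k,x)
\end{equation}
exists. Its upper left entry $|a(k,\infty)|:=\lim_{x\to\infty}|a(k,x)|$ satisfies
\begin{equation}\label{plancherel}
\int_0^\infty\log|a(k,\infty)|\,dk\le Cd^{11}\|F\|_2^2 .
\end{equation}
Moreover, for every $\lambda>0$,
\begin{equation}\label{carleson}
|\{k:\ \sup_x\log|a(k,x)|>\lambda\}|\le Cd^{11}\lambda^{-1}\|F\|_2^2 .
\end{equation}
\end{theorem}

This is Theorem 1.4 of \cite{mtt} with two corrections to the statement in the arXiv version. First, the logarithm in \eqref{carleson} is missing there. This is a misprint: one always has $|a|\ge1$, and Section 4 of \cite{mtt} proves \eqref{carleson} as written here. Second, the limit is asserted there for $G$ itself, although the argument given concerns $\log|a|$. That assertion is false.

\begin{proposition}\label{diverge}
For each $d\ge2$ there is an $F\in L^2(\R^+)$ such that, for almost every $k\in[0,1)$, the matrix $G(k,x)$ has no limit as $x\to\infty$.
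\end{proposition}

Denisov \cite{denisov2} showed that the phase of $a$ causes divergence for the transform on the real line. Our example is a $d$-adic counterpart of his result, with a different construction.

If $d=2$ and $F$ is real, then $a(k,x)$ and $b(k,x)$ are the hyperbolic cosine and sine of $\int_0^xF(y)w(k,y)\,dy$, and $\widetilde G=G$. Thus Theorem \ref{main} contains Billard's theorem \cite{billard} on Walsh expansions. We do not use that theorem, or any result of \cite{mtt}.

The idea of the proof is to let $G$ act on the plane and to consider the set of points whose orbits leave the unit disc. When several intervals are joined, this set becomes a union of area preserving images of the sets belonging to the pieces. The supremum in $x$ is therefore handled by a union bound, and what remains is a pointwise inequality for a weight on the plane.

The induction on scales, and the use of a concave correction to absorb errors, are taken from \cite{mtt}. They are an instance of the Bellman function method \cite{nt}. Our weight is modelled on Burkholder's special functions for martingale transforms \cite{burkholder}. The erasing procedure in Section \ref{plancherel-section} is akin to the stopping times used to count the jumps of a martingale \cite{lepingle}.

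In Section \ref{plancherel-section} we state the properties of the swapping function, run the induction, and obtain \eqref{plancherel}. The function is constructed in Section \ref{swapping-section}. In Section \ref{carleson-section} we read off \eqref{carleson} and \eqref{limit}. Section \ref{phase-section} proves Proposition \ref{diverge} and plays no role in the proof of Theorem \ref{main}.

\section{Proof of the Plancherel inequality \eqref{plancherel}}\label{plancherel-section}

We identify a matrix $G\in SU(1,1)$ with the real linear map $z\mapsto az+b\overline z$ of $\C$. Products correspond to compositions, $G$ preserves area, and $\|G\|=\|G^{-1}\|=|a|+|b|$. With $\rho=\log\|G\|$ we have $|a|=\cosh\rho$ and $|b|=\sinh\rho$, so
\begin{equation}\label{sizes}
\log|a|\le\min(\rho,\rho^2,|b|^2/2).
\end{equation}
We also record that
\begin{equation}\label{form}
|Gz|^2=(1+2|b|^2)|z|^2+2\re(a\overline bz^2).
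\end{equation}

By a \emph{potential} we mean an integrable function $f:\R^+\to\C$ of bounded support. Let $G_f(x)$ solve \eqref{ode} with $f$ in place of $Fw(k,\cdot)$. Let $G_f$ be its value for large $x$, with first row $(a_f,b_f)$. Define
$$\osc f=\sup_J\ \log\|G_{f1_J}\|,$$
where $J$ runs over bounded intervals. Gronwall's inequality and uniqueness for the differential equation give the following facts.
\begin{enumerate}
\item[(i)] $\osc(f1_J)\le\osc f\le\|f\|_1$ for every interval $J$.
\item[(ii)] If $f_0,\dots,f_m$ live on consecutive intervals, listed from left to right, and $f=\sum f_j$, then $G_f=G_{f_m}\cdots G_{f_0}$ and $\osc f\le\sum\osc f_j$.
\item[(iii)] If $|\sigma|=1$, then $G_{\sigma^2f}(x)z=\sigma G_f(x)(\sigma^{-1}z)$. So multiplying $f$ by a unimodular constant multiplies $b_f$ by that constant, and leaves $a_f$ and $\osc f$ unchanged.
\end{enumerate}

We write $\E$ for the average over all $d$-th roots of unity $\zeta$, and we fix
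$$0<\eps\le\eps_0:=\frac1{10d^2}.$$

\begin{proposition}\label{swap}
There is a real valued function $\beta$ on potentials, depending on $d$ and $\eps$ and invariant under multiplication of the potential by unimodular constants, with the following properties.
\begin{enumerate}
\item[(a)] If $\osc f\le\eps$, then $\frac12|b_f|^2\le\beta(f)\le3(\osc f)^2$.
\item[(b)] If $\eps<\osc f\le d\eps$, then $\beta(f)\ge cd^{-8}\eps^2$.
\item[(c)] If $f_0,\dots,f_{d-1}$ live on consecutive intervals and $\osc f_j\le\eps$ for all $j$, then
$$\E\,\beta\Big(\sum_{j=0}^{d-1}\zeta^jf_j\Big)\le\sum_{j=0}^{d-1}\beta(f_j).$$
\end{enumerate}
\end{proposition}

We postpone the proof to the next section. The swapping inequality (c) applies only to pieces of small oscillation. We shall therefore erase a piece as soon as its oscillation exceeds $\eps$, and use (b) to count how often this happens.

Let $F\in L^2(\R^+)$ have bounded support, and put
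$$\Omega(k)=\osc\big(Fw(k,\cdot)\big).$$
Let $N\ge1$ be so large that $F$ vanishes outside $[0,d^N)$ and $d^{-N/2}\|F\|_2\le\eps$.

\begin{lemma}\label{erase}
There is a step function $\nu:[0,d^N)\to\{0,1,2,\dots\}$ such that
\begin{equation}\label{count}
\int_0^{d^N}\nu(k)\,dk\le Cd^8\eps^{-2}\|F\|_2^2,\qquad
\int_{\{\nu=0\}}|b(k,\infty)|^2\,dk\le6\|F\|_2^2,
\end{equation}
and
\begin{equation}\label{omega}
\Omega(k)\le\eps\ \text{ if }\nu(k)=0,\qquad \Omega(k)\le3d\eps\,\nu(k)\ \text{ if }\nu(k)\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D_n$ be the set of intervals $[ld^n,(l+1)d^n)\subset[0,d^N)$ with $l\in\Z$. For $k\in[0,d^N)$ we define potentials $f^k_n$, $-N\le n\le N$, starting from $f^k_{-N}=Fw(k,\cdot)$. At stage $n>-N$, call $\omega\in\mathcal D_n$ \emph{erased} if $\osc(f^k_{n-1}1_\omega)>\eps$. Let $f^k_n$ be zero on these intervals and equal to $f^k_{n-1}$ elsewhere. Then
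$$\osc(f^k_n1_\omega)\le\eps,\qquad \osc(f^k_{n-1}1_\omega)\le d\eps\qquad(\omega\in\mathcal D_n).$$
The first inequality holds for $n=-N$ by (i) and Cauchy--Schwarz, and for $n>-N$ by construction. The second, for $n>-N$, follows from the first and (ii). Let $\nu(k)$ be the total number of erased intervals. All of this depends only on the digits $k_{-N},\dots,k_{N-1}$.

Let $n>-N$ and let $\omega\in\mathcal D_n$ have children $\omega_0,\dots,\omega_{d-1}\in\mathcal D_{n-1}$, from left to right. On $\omega_j$ we have $x_{n-1}=j$. So changing the digit $k_{-n}$ from $0$ to $m$ multiplies $w(k,\cdot)$ on $\omega_j$ by the constant $\gamma^{mj}$. By (iii) this has no effect on which subintervals of $\omega_j$ are erased, and hence it multiplies $f^k_{n-1}1_{\omega_j}$ by $\gamma^{mj}$. Averaging over this digit is thus the average in (c), and we obtain
$$\int_0^{d^N}\beta(f^k_{n-1}1_\omega)\,dk\le\sum_j\int_0^{d^N}\beta(f^k_{n-1}1_{\omega_j})\,dk .$$
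The integrand on the left equals $\beta(f^k_n1_\omega)$ unless $\omega$ is erased. In that case it is at least $cd^{-8}\eps^2$ by (b), while $\beta(f^k_n1_\omega)=0$ by (a). Summing over $\omega$ and $n$, and then using (a) and (i), gives
\begin{align*}
\int_0^{d^N}\Big(\beta(f^k_N)+cd^{-8}\eps^2\nu(k)\Big)\,dk
&\le\sum_{\omega\in\mathcal D_{-N}}\int_0^{d^N}\beta(f^k_{-N}1_\omega)\,dk\\
&\le3d^N\sum_{\omega\in\mathcal D_{-N}}\|F1_\omega\|_1^2\le3\|F\|_2^2 .
\end{align*}
Here $\beta(f^k_N)\ge0$. If $\nu(k)=0$, then $f^k_N=Fw(k,\cdot)$, so $\Omega(k)\le\eps$ and $|b(k,\infty)|^2\le2\beta(f^k_N)$. This proves \eqref{count} and the first half of \eqref{omega}.

The endpoints of the erased intervals cut $[0,d^N)$ into at most $2\nu(k)+1$ intervals $J$. If no erased interval contains $J$, then $f^k_{-N}=f^k_N$ on $J$. Otherwise let $\omega\in\mathcal D_n$ be the shortest one that does; then $f^k_{-N}=f^k_{n-1}1_\omega$ on $J$. In both cases $\osc(f^k_{-N}1_J)\le d\eps$ by (i). Hence $\Omega(k)\le(2\nu(k)+1)d\eps$ by (ii), which completes the proof.
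\end{proof}

Take $\eps=\eps_0$. By \eqref{sizes} and \eqref{omega}, $\log|a(k,\infty)|$ is at most $|b(k,\infty)|^2/2$ where $\nu=0$, and at most $3d\eps_0\nu(k)$ elsewhere. Integrating with \eqref{count} and letting $N\to\infty$ proves \eqref{plancherel} for $F$ of bounded support. The general case follows by Fatou's lemma from the existence of the limit \eqref{limit}, which is shown in Section \ref{carleson-section}.

\section{The swapping function}\label{swapping-section}

We now prove Proposition \ref{swap}. Write $u_+=\max(u,0)$ and $K=100d$. Define the \emph{exit set} of a potential, and a weight, by
$$S(f)=\{z\in\C:\ |G_f(x)z|>1\text{ for some }x\},\qquad
g(z,t)=\big((1-|z|)_+^2-Kt\big)_+^2 .$$
With $dz$ denoting area measure, put
$$V(f)=\int_{S(f)}g(z,|b_f|^2)\,dz,\qquad \varphi(t)=t-\frac{t^2}{(2d\eps)^2},$$
$$\beta(f)=\varphi(|b_f|^2)+10^{-7}d^{-8}\eps^{-3}\,V(f).$$
The required invariance follows from (iii), because the weight is radial.

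\subsection*{The size of $\beta$}

Let $\osc f\le d\eps$ and $t=|b_f|^2$. Then $t\le\sinh^2(\osc f)\le2(\osc f)^2$, and so $t/2\le\varphi(t)\le t$. Every $z\in S(f)$ has $|z|>e^{-\osc f}\ge1-\osc f$, whence $V(f)\le2\pi(\osc f)^5$. This proves (a).

Now assume also that $\osc f>\eps$. If $Kt\ge\eps^2/200$, then (b) follows from $\beta(f)\ge t/2$. Suppose that $Kt<\eps^2/200$. Since $G_{f1_{[x,x')}}=G_f(x')G_f(x)^{-1}$, there is an $x$ with $\log\|G_f(x)\|>\eps/2$. By \eqref{form}, we have $|G_f(x)z|^2\ge(1+\eps/2)|z|^2$ on a sector of opening $\pi/3$. The part of this sector where $\eps/10\le1-|z|\le\eps/5$ lies in $S(f)$ and has area at least $\eps/10$. On it $g(z,t)\ge(\eps^2/200)^2$. Thus $V(f)\ge c\eps^5$, and (b) follows.

\subsection*{Two lemmas}

Let $f_0,\dots,f_{d-1}$ be as in (c), and let $(a_j,b_j)$ be the first row of $G_{f_j}$. Put
$$f_\zeta=\sum_j\zeta^jf_j,\qquad t(\zeta)=|b_{f_\zeta}|^2,\qquad
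P_j(\zeta)=G_{\zeta^{-1}f_{j-1}}G_{\zeta^{-2}f_{j-2}}\cdots G_{\zeta^{-j}f_0},$$
with $P_0=\id$, and
$$t_j=|b_j|^2,\qquad s=\sum_jt_j,\qquad \delta_j=\sum_{l\ne j}|b_l|,\qquad h=\sum_{l<j}|b_l||b_j| .$$
All errors will be multiples of $h^2$. Note that $t_j\delta_j^2\le h^2$ and $\delta_j^2\le d(s-t_j)$.

\begin{lemma}\label{expand}
There is a real function $y(\zeta)$ with
\begin{equation}\label{y}
\E y=0,\qquad |y|\le3h,\qquad s+y(\zeta)\le t(\zeta)\le s+y(\zeta)+3h^2 .
\end{equation}
For each $j$ and each $z$ with $|z|\le e^{d\eps}$, there is a real function $\ell(\zeta)$ with
\begin{equation}\label{ell}
\E\ell=0,\qquad |\ell|\le2\delta_j,\qquad |P_j(\zeta)^{-1}z|\ge|z|-\ell(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Both $G_{f_\zeta}$ and $P_j(\zeta)$ are products, in descending order of $l$, of matrices with first rows $(a_l,\zeta^{n_l}b_l)$. Here $n_l=l$ in the first case and $n_l=l-j$ in the second. Multiply out. The first row of the product has one term for each set $l_1<\dots<l_m$ of factors from which an off-diagonal entry is taken. This term lies on the diagonal exactly when $m$ is even, and it carries $\zeta$ to the power
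$$n_{l_m}-n_{l_{m-1}}+\dots\pm n_{l_1}.$$
For even $m>0$ this power is between $1$ and $d-1$. For odd $m$ it is between $n_{l_1}$ and $n_{l_m}$, and so, in the case of $P_j$, between $-j$ and $-1$. All these terms therefore have mean zero. To bound their sums we use $\prod_l(|a_l|+|b_l|)\le e^{d\eps}$ and $e^{2d\eps}\le3/2$.

The terms with even $m$ give $a_{f_\zeta}=\alpha+r(\zeta)$, where $\alpha=\prod_la_l$, $\E r=0$ and $|r|\le e^{d\eps}h$. Let $y=2\re(\overline\alpha r)$. Then \eqref{y} follows from
$$t(\zeta)=|\alpha|^2-1+y+|r|^2,\qquad 0\le|\alpha|^2-1-s=\prod_l(1+t_l)-1-s\le e^{2d\eps}h^2 .$$

The inverse of a matrix with first row $(a,b)$ has first row $(\overline a,-b)$. Hence $P_j(\zeta)^{-1}z=z\prod_{l<j}\overline{a_l}+r'(\zeta)$, where $\E r'=0$ and $|r'|\le e^{d\eps}\delta_j|z|\le2\delta_j$. The first summand has modulus at least $|z|$. Choose a unimodular constant $\sigma$ whose product with this summand is nonnegative. Then $\ell=-\re(\sigma r')$ satisfies \eqref{ell}.
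\end{proof}

\begin{lemma}\label{drift}
Let $X\in\R$ and $Z,R\ge0$ be constants. Let $Y(\zeta)$ be real, with $\E Y=0$ and $Y^2\le\frac12ZX_++R$. Then
$$\E(X+Y-Z)_+^2\le X_+^2+R .$$
\end{lemma}

\begin{proof}
If $X\le Z/2$, then $Y\le Z/2+\sqrt R$, and so $X+Y-Z\le\sqrt R$. If $X>Z/2$, the left side is at most
$$\E(X-Z/2+Y)^2=(X-Z/2)^2+\E Y^2\le X^2-\tfrac12ZX+\tfrac14Z^2+R\le X^2+R.\qedhere$$
\end{proof}

\subsection*{The swapping inequality}

We show that $V$ loses a multiple of $h^2$ and that $\varphi$ gains a larger one.

Choose $\sigma_j$ with $\sigma_j^2=\zeta^j$. For $x$ in the closure of the $j$-th interval, (ii) and (iii) give $G_{f_\zeta}(x)=\sigma_jG_{f_j}(x)P_j(\zeta)\sigma_j^{-1}$. Therefore
$$S(f_\zeta)\subset\bigcup_j\sigma_jP_j(\zeta)^{-1}S(f_j).$$
These maps preserve area, and $g$ is radial and nonnegative, so
\begin{equation}\label{union}
V(f_\zeta)\le\sum_j\int_{S(f_j)}g\big(P_j(\zeta)^{-1}z,\,t(\zeta)\big)\,dz .
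\end{equation}
The domains of integration no longer depend on $\zeta$. Only points with $e^{-\eps}<|z|<e^{d\eps}$ contribute, and this annulus has area at most $13d\eps$.

Fix $j$ and such a point $z$. Put
$$u=(1-|z|)_+,\qquad X=u^2-Kt_j,\qquad Y=2u\ell-Ky,\qquad Z=96\delta_j^2 .$$
By Lemma \ref{expand}, and since $K(s-t_j)\ge100\delta_j^2$,
\begin{align*}
\big(1-|P_j(\zeta)^{-1}z|\big)_+^2-Kt(\zeta)&\le(u+\ell)^2-K(s+y)\\
&=X+Y+\ell^2-K(s-t_j)\le X+Y-Z .
\end{align*}
Moreover $\E Y=0$, and $u^2\le X_++Kt_j$ gives
$$Y^2\le32u^2\delta_j^2+18K^2h^2\le32\delta_j^2X_++20K^2h^2 .$$
Lemma \ref{drift} now yields
$$\E\,g\big(P_j(\zeta)^{-1}z,\,t(\zeta)\big)\le g(z,t_j)+20K^2h^2 .$$
We integrate over the part of $S(f_j)$ in the annulus and sum over $j$. By \eqref{union},
\begin{equation}\label{loss}
\E V(f_\zeta)\le\sum_jV(f_j)+5\cdot10^6\,d^4\eps h^2 .
\end{equation}

On the other hand, \eqref{y} gives $s\le\E t\le s+3h^2$. By Cauchy--Schwarz,
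$$\E(t^2)\ge s^2=\sum_jt_j^2+2\sum_{l<j}t_lt_j\ge\sum_jt_j^2+\frac{4h^2}{d^2}.$$
Since $d^4\eps^2\le1/100$, it follows that
\begin{equation}\label{gain}
\E\varphi(t)\le\sum_j\varphi(t_j)+3h^2-\frac{h^2}{d^4\eps^2}\le\sum_j\varphi(t_j)-\frac{h^2}{2d^4\eps^2}.
\end{equation}
Adding $10^{-7}d^{-8}\eps^{-3}$ times \eqref{loss} to \eqref{gain} gives (c). This proves Proposition \ref{swap}.

\section{Proof of inequality \eqref{carleson}}\label{carleson-section}

For arbitrary $F\in L^2(\R^+)$, let $\Omega(k)$ be the increasing limit of $\osc(F1_{[0,m)}w(k,\cdot))$ as $m\to\infty$. Lemma \ref{erase} and monotone convergence give
\begin{equation}\label{key}
\int_{\{\Omega>\eps\}}\Omega(k)\,dk\le Cd^9\eps^{-1}\|F\|_2^2\qquad(0<\eps\le\eps_0).
\end{equation}
If $\log|a(k,x)|>\lambda$ for some $x$, then $\Omega(k)>\max(\lambda,\sqrt\lambda)$ by \eqref{sizes}. Apply \eqref{key} with $\eps=\min(\sqrt\lambda,\eps_0)$. Since $\eps\max(\lambda,\sqrt\lambda)\ge\eps_0\lambda$, Chebyshev's inequality gives \eqref{carleson}.

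It remains to show that the limit \eqref{limit} exists. Let $\Omega_m$ be the function $\Omega$ belonging to $F1_{[m,\infty)}$. It decreases in $m$, and $|\{\Omega_m>\eps\}|\to0$ for each $\eps\le\eps_0$ by \eqref{key}. So $\Omega_m(k)\to0$ for almost every $k$. For $z\ne0$ and $m\le x\le x'$ we have
$$\big|\log|G(k,x')z|-\log|G(k,x)z|\big|\le\Omega_m(k).$$
Thus, for almost every $k$, the quadratic form \eqref{form} converges as $x\to\infty$. Its coefficients $1+2|b|^2$ and $a\overline b$ converge, and hence so does the first row $(|a|,\overline ab/|a|)$ of $\widetilde G$. The proof of Theorem \ref{main} is complete.

\section{The phase of $a$}\label{phase-section}

In this section we prove Proposition \ref{diverge}, by finding potentials for which the phase of $a$ performs a random walk over the scales. Constants implied by $O(\cdot)$ depend only on $d$.

We use the chirp $v_j=\exp(\pi ij(j+d)/d)$, cf.\ \cite{chu}. It has period $d$, and $v_{l+m}\overline{v_l}=v_me^{2\pi ilm/d}$. Hence $|\sum_{j=0}^{d-1}v_j\zeta^j|^2=d$ for every $d$-th root of unity $\zeta$. Expanding the square shows that
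$$\sum_{0\le l<j<d}v_j\overline{v_l}\,\zeta^{j-l}=i\,\xi(\zeta)$$
with $\xi$ real. The left side is a polynomial of degree exactly $d-1$ without constant term. So $\E\xi=0$ and $\E\xi^2>0$.

For $0<\eta\le1$ and $N\ge1$ let
$$F_{\eta,N}(x)=(\eta d^{-N})^{1/2}\,1_{[0,d^N)}(x)\prod_{n=0}^{N-1}v_{x_n},$$
so that $\|F_{\eta,N}\|_2^2=\eta$. Let $(a_n,b_n)$ be the first row of the corresponding matrix $G(k,d^n)$.

\begin{lemma}\label{walk}
There is a $\tau>0$, depending only on $d$, such that for each fixed $\eta$
$$\lim_{N\to\infty}\big|\{k\in[0,1):\ \max_{0\le n\le N}|a_n-1|\le\tau\}\big|=0 .$$
\end{lemma}

\begin{proof}
For $k\in[0,1)$ we have $w(k,x)=\prod_{n\ge0}\zeta_n^{x_n}$, where the $\zeta_n=\gamma^{k_{-1-n}}$ are independent and uniformly distributed roots of unity. Thus, for $n<N$, the matrix $G(k,d^{n+1})$ is the product, in descending order of $j$, of the $d$ matrices with first rows $(a_n,v_j\zeta_n^jb_n)$.

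Let $k$ belong to the set in question, with $\tau$ small. Write $\log a_n=r_n+i\theta_n$ and $\mu_n=r_n+|\theta_n|$. Then $r_n\ge0$, $\mu_n=O(\tau)$ and $|b_n|^2=2r_n(1+O(\mu_n))$. Multiplying out as in Lemma \ref{expand} gives
$$a_{n+1}=a_n^d\big(1+2r_n(i\xi(\zeta_n)+O(\mu_n))\big).$$
Taking logarithms,
\begin{equation}\label{recursion}
r_{n+1}=dr_n(1+O(\mu_n)),\qquad \theta_{n+1}=d\theta_n+2r_n(\xi(\zeta_n)+O(\mu_n)).
\end{equation}
For small $\tau$ this implies $r_{n+1}\ge\frac74r_n$ and $|\theta_{n+1}|\ge2|\theta_n|-Mr_n$, with some $M=M(d)\ge1$. So $|\theta_n|+4Mr_n$ grows by a factor of at least $3/2$ at each step, and therefore $\mu_n=O((2/3)^{N-n})$. The first equation in \eqref{recursion} now gives
$$r_n=d^nr_0\big(1+O((2/3)^{N-n})\big).$$
Since $a_0=\cosh\sqrt{\eta d^{-N}}$, we have $\theta_0=0$ and $d^Nr_0\ge\eta/3$. The second equation then gives
$$\theta_N=2d^{N-1}r_0\Big(\sum_{n<N}\xi(\zeta_n)+O(1)\Big).$$
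As $|\theta_N|\le1$, we conclude that $\sum_{n<N}\xi(\zeta_n)=O(1/\eta)$. By the central limit theorem, the measure of the set of such $k$ tends to zero.
\end{proof}

Choose $N_1<N_2<\dots$ so that the set in Lemma \ref{walk}, with $\eta=2^{-m}$ and $N=N_m$, has measure at most $2^{-m}$. Put
$$F(x)=\sum_{m\ge1}F_{2^{-m},N_m}(x-d^{N_m}).$$
The summands live on the disjoint intervals $[d^{N_m},2d^{N_m})$, so $\|F\|_2=1$. On the $m$-th interval, $w(k,x)$ is a unimodular constant times $w(k,x-d^{N_m})$. By (iii) and the Borel--Cantelli lemma, for almost every $k\in[0,1)$ and all large $m$ there is an $x>d^{N_m}$ such that the upper left entry of $G(k,x)G(k,d^{N_m})^{-1}$ differs from $1$ by more than $\tau$. If $G(k,x)$ had a limit, these matrices would tend to the identity. This proves Proposition \ref{diverge}.

\begin{thebibliography}{99}

\bibitem{billard} P. Billard, \emph{Sur la convergence presque partout des s\'eries de Fourier--Walsh des fonctions de l'espace $L^2(0,1)$}, Studia Math. 28 (1967), 363--388.

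\bibitem{burkholder} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

\bibitem{carleson} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966), 135--157.

\bibitem{ck} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{chu} D. C. Chu, \emph{Polyphase codes with good periodic correlation properties}, IEEE Trans. Inform. Theory 18 (1972), 531--532.

\bibitem{denisov1} S. A. Denisov, \emph{The strong version of nonlinear Carleson conjecture fails}, arXiv:2605.01658.

\bibitem{denisov2} S. A. Denisov, \emph{Pointwise behavior of $SU(1,1)$ nonlinear Fourier transform}, arXiv:2605.25108.

\bibitem{kovac} V. Kova\v c, \emph{Uniform constants in Hausdorff--Young inequalities for the Cantor group model of the scattering transform}, arXiv:1012.3146.

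\bibitem{lepingle} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem{mtt} C. Muscalu, T. Tao and C. Thiele, \emph{A Carleson type theorem for a Cantor group model of the scattering transform}, Nonlinearity 16 (2003), 219--246; arXiv:math/0205139.

\bibitem{nt} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz 8 (1996), no. 5, 32--162.

\bibitem{poltoratski} A. Poltoratski, \emph{A maximal estimate for the non-linear Fourier transform}, arXiv:2608.24606.

\bibitem{thiele} C. Thiele, \emph{The quartile operator and pointwise convergence of Walsh series}, Trans. Amer. Math. Soc. 352 (2000), 5745--5766.

\end{thebibliography}

\end{document}
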